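\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ib}{\overline{I}}

\title{The phase transition in the 2D nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of the two-dimensional stochastic heat equation with multiplicative noise $\sigma(u)\dif W^\eps$, mollified at scale $\eps$ and attenuated by $(\log\eps^{-1})^{-1/2}$. Dunlap and Gu identified the limiting one-point law when $\Lip(\sigma)<\sqrt{2\pi}$. Dunlap and Graham extended this to Lipschitz $\sigma$ of subcritical growth for which the associated forward-backward SDE (FBSDE) has a Lipschitz coefficient. We remove both Lipschitz conditions. For every continuous $\sigma$ with $\limsup_{b\to\infty}\sigma(b)/b<\sqrt{2\pi}$, the FBSDE is well posed and the solution converges to its terminal value, in law and with all moments. If $\liminf_{b\to\infty}\sigma(b)/b>\sqrt{2\pi}$, the solution tends to zero in probability. If $\sigma$ is Lipschitz and $\sigma(b)/b$ oscillates between positive bounds, the two regimes are still separated by a single threshold, the blow-up time of a degenerate parabolic equation.
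\end{abstract}

\section{Introduction}

Let $I=(0,\ell)$ with $0<\ell\le\infty$. Let $\sigma:\Ib\to[0,\infty)$ be continuous, positive on $I$, zero at the finite endpoints of $I$, and bounded by $C(1+b)$. For $a\in I$, this paper concerns the behavior as $\eps\downarrow0$ of
\begin{equation}\label{eq:spde}
\dif u_\eps=\tfrac12\Delta u_\eps\,\dif t+(\log\eps^{-1})^{-1/2}\sigma(u_\eps)\,\dif W^\eps,\qquad u_\eps(0,\cdot)=a,
\end{equation}
on $\R^2$. The noise is $W^\eps=G_{\eps^2/2}*W$, where $G_t(x)=(2\pi t)^{-1}\e^{-|x|^2/(2t)}$ and $\dif W$ is a space-time white noise for a filtration $(\FF_t)$. A \emph{solution} is a predictable $\Ib$-valued field, with second moments bounded on bounded time intervals, such that
\begin{equation}\label{eq:mild}
u_\eps(t,x)=a+\frac1{\sqrt{\log\eps^{-1}}}\int_0^t\!\!\int G_{t-s}(x-y)\sigma(u_\eps(s,y))\,\dif W^\eps(s,y).
\end{equation}
For Lipschitz $\sigma$ there is exactly one solution \cite{PZ97,CH19}. For continuous $\sigma$, probabilistically weak solutions arise by approximation, as in \cite{MPS06}. Our results apply to any solution and do not use uniqueness.

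This setting includes every Lipschitz $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(0)=0$. Indeed, unless $\sigma(a)=0$, the comparison principle \cite{CH19} confines $u_\eps$ to the closure of the component of $\{\sigma>0\}$ containing $a$, and a translation moves that component to $(0,\ell)$. Put
\[
g=\frac{\sigma^2}{4\pi},\qquad \beta_-=\liminf_{b\to\infty}\frac{\sigma(b)}b,\qquad\beta_+=\limsup_{b\to\infty}\frac{\sigma(b)}b,
\]
with $\beta_\pm=0$ if $\ell<\infty$.

For $\sigma(b)=\beta b$, Caravenna, Sun, and Zygouras \cite{CSZ17} proved that $u_\eps(T,x)$ has a log-normal limit if $\beta<\sqrt{2\pi}$ and tends to zero otherwise. Boundedness of all moments below this threshold was proved, for directed polymers, in \cite{LZ23,CZ23}. Dunlap and Gu \cite{DGu22} treated nonlinear $\sigma$ with $\Lip(\sigma)<\sqrt{2\pi}$. Their limit is the terminal value of the FBSDE
\begin{equation}\label{eq:fbsde}
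\dif\Xi(q)=\big(\E[g(\Xi(Q))\mid\mathcal G_q]\big)^{1/2}\dif B(q),\quad 0\le q\le Q,\qquad\Xi(0)=a,
\end{equation}
with $Q=2$. They also observed that the decoupling function of \eqref{eq:fbsde} solves
\begin{equation}\label{eq:pde}
\partial_qH=\tfrac12H\,\partial_b^2H,\qquad H(0,\cdot)=g.
\end{equation}

The strongest earlier result that we know of is due to Dunlap and Graham \cite{DGr23a}. In the present normalization, they prove convergence when $\sigma$ is Lipschitz, $\beta_+<\sqrt{2\pi}$, and $\sqrt{H(q,\cdot)}$ stays uniformly Lipschitz until a time beyond $2$. On the half-line, the last condition is verified in \cite{DGr23b} under two-sided power bounds that include $\sigma(b)\le\beta b$ for \emph{all} $b$, with $\beta<\sqrt{2\pi}$. It can fail, even after a compactly supported change of a subcritical linear $\sigma$ \cite[Theorem~1.3]{DGr23b}. Dunlap and Graham suggest that growth rather than regularity drives the transition. Related work treats Gaussian fluctuations \cite{Tao24,DGr24} and long-range noise \cite{CD26}, also for Lipschitz $\sigma$.

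Our aim is to prove that growth alone decides the matter, and to find the threshold. Weak solutions of \eqref{eq:pde} are not unique \cite{DPL87}, so we first select one. A \emph{lower barrier} on $[0,Q]$ is a smooth, compactly supported function $h:[0,Q]\times I\to[0,\infty)$ with $h(0,\cdot)\le g$ and $\partial_qh\le\frac12h\,\partial_b^2h$. We extend it by zero to $\Ib$. Define
\begin{gather*}
H(q,b)=\sup\{h(q,b): h\text{ is a lower barrier on $[0,Q]$ for some }Q>q\}\in[0,\infty],\\
Q_*=\sup\{Q\ge0: H(Q,b)<\infty\text{ for all }b\in I\}.
\end{gather*}
We call $Q\ge0$ \emph{subcritical} if one of the following holds:
\begin{itemize}
\item[(S1)] $Q<4\pi/\beta_+^2$;
\item[(S2)] $\sigma$ is Lipschitz, $\beta_->0$, and $Q<Q_*$.
\end{itemize}
A solution of \eqref{eq:fbsde} means a continuous square-integrable $\Ib$-valued martingale, for an arbitrary filtration $(\mathcal G_q)$, with $\Xi(0)=a$ and $\dif\langle\Xi\rangle(q)=\E[g(\Xi(Q))\mid\mathcal G_q]\,\dif q$.

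\begin{thm}\label{thm:wp}
We have $4\pi/\beta_+^2\le Q_*\le4\pi/\beta_-^2$. If $Q$ is subcritical, then $H$ is continuous on $[0,Q]\times\Ib$ and is a smooth positive solution of \eqref{eq:pde} on $(0,Q]\times I$. The FBSDE \eqref{eq:fbsde} then has a solution $\Xi_{a,Q}$, unique in law, and
\begin{gather}
\dif\Xi_{a,Q}(q)=H(Q-q,\Xi_{a,Q}(q))^{1/2}\,\dif B(q),\label{eq:sde}\\
\E g(\Xi_{a,Q}(Q))=H(Q,a),\qquad\E\,\Xi_{a,Q}(Q)^2=a^2+QH(Q,a).\label{eq:ident}
\end{gather}
\end{thm}

By uniqueness, $\sqrt H$ is the function $J$ of \cite{DGu22} when $\Lip(\sigma)<\sqrt{2\pi}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Q\in[0,\infty)$, $t_\eps=\eps^{2-Q+o(1)}$, and $x_\eps\in\R^2$.
\begin{enumerate}
\item If $Q$ is subcritical, then $u_\eps(t_\eps,x_\eps)\to\Xi_{a,Q}(Q)$ in law, and all positive moments converge.
\item If $\beta_->0$ and $Q>Q_*$, then $u_\eps(t_\eps,x_\eps)\to0$ in probability.
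\end{enumerate}
\end{thm}

\begin{cor}
Fix $T>0$ and $x\in\R^2$. If $\beta_+<\sqrt{2\pi}$, then $u_\eps(T,x)\to\Xi_{a,2}(2)$ in law. If $\beta_->\sqrt{2\pi}$, then $u_\eps(T,x)\to0$ in probability.
\end{cor}

Theorem~\ref{thm:main} finds the limit for every $Q\ne Q_*$ in two situations: when $\beta_-=\beta_+$, and when $\sigma$ is Lipschitz with $\beta_->0$. Section~\ref{sec:crit} shows that the value $Q_*$ has to be excluded. For the remaining $\sigma$, a range of exponents is left undecided. Unlike \cite{DGr23a}, we do not treat systems, sign-changing solutions, multipoint laws, or rates of convergence.

\subsection{Sketch of the proof}

As in \cite{DGu22,DGr23a}, we study the martingale $\E[u_\eps(t,x)\mid\FF_{t-s}]$ on the logarithmic scale $s\approx\eps^{2-q}$. Its quadratic variation per unit of $q$ is a local average of $g(u_\eps)$, and we must show that this average is close to $H$ evaluated at the martingale. The earlier proofs estimate differences of solutions, which is where Lipschitz constants enter. We work with one solution and prove that the local average lies between any smooth subsolution and any smooth supersolution of \eqref{eq:pde}.

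The proof is an induction over blocks of scales of width $\delta$. We expand the barrier by It\^o's formula across one block and average in time, which removes the stochastic integral. The It\^o correction involves the unknown quadratic variation. Replacing that by the barrier costs $C\delta D$, where $D\ge0$ is the slack in the induction hypothesis. The same slack also appears in the average, with the favorable sign and coefficient one, so it absorbs this cost.

For supersolutions (Section~\ref{sec:upper}), every error is a small multiple of the squared $L^p$ norm of $1+u_\eps$. This gives the moment bounds by a bootstrap. For subsolutions (Section~\ref{sec:lower}), only $\E u_\eps=a$ is needed, so the argument also works above the threshold. Section~\ref{sec:wp} shows that the two families of barriers meet.

Testing against smooth barriers is modeled on the method of Barles and Souganidis \cite{BS91}. Comparison principles were used for weak uniqueness of FBSDEs in \cite{MZZ08}.

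\subsection{Examples}

If $g(b)=\kappa_1b+\kappa_2b^2$, then $g(b)/(1-\kappa_2q)$ solves \eqref{eq:pde} and produces a solution of \eqref{eq:fbsde}. By uniqueness it equals $H$ for $\kappa_2q<1$. For $\sigma(b)=\beta\sqrt b$, the limit is therefore the Feller diffusion $\dif\xi=\sqrt\xi\,\dif B$ at time $\beta^2Q/(4\pi)$. For $\sigma(b)=\beta\sqrt{b(1-b)}$, it is the Wright--Fisher diffusion $\dif\xi=\sqrt{\xi(1-\xi)}\,\dif B$ at time $\log(1+\beta^2Q/(4\pi))$, which recalls the diffusive clustering of the voter model \cite{CG86}. Both statements hold for all $\beta>0$.

The theorem is also new for Lipschitz nonlinearities such as $\beta\min(b,1)$ and $\beta b(1-b)$ with $\beta\ge\sqrt{2\pi}$. Here $g(b)=\kappa b^2+O(b^3)$ with $2\kappa\ge1$. If $\sqrt H$ were uniformly Lipschitz in $b$ for $q\le2$, then $\E\,\Xi_{a,2}(2)^3\le Ca^3$, and \eqref{eq:ident} would give
\[
H(2,a)=\kappa\big(a^2+2H(2,a)\big)+O(a^3).
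\]
This is impossible for small $a$, so the hypothesis of \cite{DGr23a} fails.

\subsection{The critical exponent}\label{sec:crit}

Suppose that $\sigma(b)\ge\beta_+b>0$ for all $b>0$, and let $\kappa=\beta_+^2/(4\pi)=1/Q_*$. Then \eqref{eq:ident} gives $H(q,b)\ge\kappa b^2/(1-\kappa q)$ for $q<Q_*$. By Proposition~\ref{prop:ext} below, the limit is zero at $Q=Q_*$ too, as in the linear case.

Now take a Lipschitz $\sigma$ with $g(b)=\frac12(b^2-b^{3/2})$ for $b\ge2$, so that $Q_*=2$. For $Q<2$, \eqref{eq:ident} gives $\E\,\Xi_{a,Q}(Q)^{3/2}\le a^2+C$. Since the mean is $a$, we get $\PP(\Xi_{a,Q}(Q)>a/2)\ge c>0$ uniformly in $Q<2$. Theorem~\ref{thm:main} and a diagonal argument then yield two families $t_\eps^\pm=\eps^{o(1)}$ such that $u_\eps(t_\eps^+,0)$ tends to zero in probability and $u_\eps(t_\eps^-,0)$ does not. Thus the exponent does not determine the limit when $Q=Q_*$. We do not know what happens at a fixed time in this example.

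\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

Primes denote derivatives in $b$. Solutions, subsolutions, and supersolutions refer to the equation $\partial_qf=\frac12ff''$. For $v=\log f$ it reads $\partial_qv=\frac12(\e^vv')'$, which is uniformly parabolic while $v$ is bounded. We use two standard consequences \cite{LSU68,Lie96}.
\begin{itemize}
\item[(P1)] Continuous positive data on the parabolic boundary of a compact rectangle have a solution that is continuous on the rectangle, smooth off the parabolic boundary, and between the extreme values of the data. It is also smooth near boundary points where the data are smooth and compatible to all orders.
\item[(P2)] Solutions lying between two positive constants have all derivatives bounded on compact sets away from the parabolic boundary. Away from the lateral sides, the bounds extend to $q=0$ if the initial data are bounded in every $C^k$.
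\end{itemize}
If $P$ is a polynomial of degree at most two in which $b^2$ has coefficient $k$, then $P(b)/(1-kq)$ is a solution while $kq<1$. We call it a \emph{parabola}.

\begin{lem}\label{lem:comp}
Let $f$ be a subsolution and $F\ge0$ a supersolution on $[0,Q]\times[\alpha,\alpha']$, both continuous up to the parabolic boundary $\partial$. If $f''\le\lambda$ or $F''\le\lambda$, where $\lambda>0$, then $f-F\le\e^{\lambda Q}\sup_\partial(f-F)_+$.
\end{lem}
\begin{proof}
Let $\eta>\sup_\partial(f-F)_+$. In the first case $f-\eta\e^{\lambda q}$ is a strict subsolution, and in the second $F+\eta\e^{\lambda q}$ is a strict supersolution. At a first contact point the two functions would share a nonnegative value, and the ordering of their derivatives would contradict strictness.
\end{proof}

We glue barriers with the regularized maximum \cite[Lemma~I.5.18]{Dem}
\[
\max\nolimits_\tau(y_1,\dots,y_j)=\E\max_i(y_i+\tau\xi_i),
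\]
where the $\xi_i$ are independent with a smooth even density supported in $[-\frac12,\frac12]$. This function is smooth and convex, and lies between $\max y_i$ and $\max y_i+\tau$. Its partial derivatives $\theta_i$ are nonnegative and sum to one. An argument smaller than $\max y_i-\tau$ can be omitted without changing the value.

\subsection{Approximation by barriers}

\begin{lem}\label{lem:below}
There are compact intervals $I_n\uparrow I$ and smooth positive solutions $H_n$ on $[0,\infty)\times I_n$ with the following properties.
\begin{enumerate}
\item[(a)] $H_n\le g$ on the parabolic boundary, and $H_n(0,\cdot)-g\to0$ uniformly on bounded sets.
\item[(b)] For all $n$, $Q$, and $\eta>0$, some lower barrier on $[0,Q]$ is at least $H_n-\eta$ on $[0,Q]\times I_n$.
\item[(c)] $H_n\le H$, and $\inf_KH_n(q,\cdot)\to\inf_KH(q,\cdot)$ for every $q$ and every compact $K\subset I$.
\end{enumerate}
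\end{lem}
\begin{proof}
Choose $I_n$ inside the interior of $I_{n+1}$. Let $P$ be the quadratic with leading coefficient $-1$ that vanishes at the endpoints of $I_{n+1}$, and put $S_k=kP/(1+kq)$. Fix $k>0$ with $2kP<g$ on $I_{n+1}$. Take smooth positive initial data on $I_n$ that are at most $g$, are within $1/n$ of $g$ on $I_{n-1}$, and equal $kP$ near the endpoints. Use $S_k$ as lateral data. Then (P1) gives $H_n$, and (a) holds.

For (b), let $\lambda\ge2$ bound $H_n''$ on $[0,Q]\times I_n$, and set $f_1=H_n-\eta\e^{\lambda q}$ and $f_2=S_{2k}-\eta\e^{\lambda q}$. Then $\partial_qf_i\le\frac12f_if_i''-\eta$. Define $h=\max_\tau(f_1,f_2,0)$ on $I_n$ and $h=\max_\tau(f_2,0)$ elsewhere. We have $f_1<f_2$ at the endpoints of $I_n$. So for small $\tau$, the function $h$ is smooth, nonnegative, supported in $I_{n+1}$, and initially at most $g$. Where $\theta_i>0$ we have $|f_i-h|\le2\tau$. Hence, for small $\tau$,
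\[
\partial_qh\le\sum_{i=1}^2\theta_i\big(\tfrac12hf_i''+C\tau-\eta\big)\le\tfrac12hh'',
\]
by convexity and $h\ge0$. Also $h\ge H_n-\eta\e^{\lambda Q}$. This proves (b), and thus $H_n\le H$.

By (a) and Lemma~\ref{lem:comp}, any fixed lower barrier is at most $H_n+o(1)$, uniformly. If $c<\inf_KH(q,\cdot)$, then $K$ is covered by finitely many sets $\{h(q,\cdot)>c\}$ with $h$ a lower barrier. This proves (c).
\end{proof}

Call $f$ a \emph{regular solution} on $[0,Q]$ if it is continuous and at most $C(1+b)^2$ on $[0,Q]\times\Ib$, equals $g$ at $q=0$, vanishes at the finite endpoints of $I$, and is a smooth positive solution on $(0,Q]\times I$.

\begin{lem}\label{lem:compact}
Let $f_n\le C(1+b)^2$ be positive solutions on $[0,Q]\times[\alpha_n,\alpha_n']$, with $[\alpha_n,\alpha_n']\subset\Ib$, $\alpha_n\to0$, and $\alpha_n'\to\ell$. Suppose that $f_n(0,\cdot)-g\to0$ uniformly on bounded sets. Suppose also that the lateral values tend to zero uniformly at $\alpha_n$, and at $\alpha_n'$ if $\ell<\infty$. Then a subsequence converges to a regular solution, uniformly on bounded sets.

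In particular, if $H\le C(1+b)^2$ for $q\le Q$, then $H$ is a regular solution on $[0,Q]$ and is a locally uniform limit of lower barriers on $[0,Q]\times\Ib$.
\end{lem}
\begin{proof}
Fix $b_0\in I$ and $\eta>0$, and choose an interval around $b_0$ on which $|g-g(b_0)|<\eta/2$. For $k$ large, and then all large $n$, Lemma~\ref{lem:comp} on this interval gives
\[
\frac{g(b_0)-\eta-k(b-b_0)^2}{1+kq}\le f_n(q,b)\le\frac{g(b_0)+\eta+k(b-b_0)^2}{1-kq}.
\]
The first bound holds for all $q\le Q$ and the second for $q\le1/(2k)$. So the $f_n$ are locally bounded away from zero in $I$, and are controlled near $q=0$. In the same way $f_n\le\eta+kb$ near $b=0$, and symmetrically near a finite $\ell$. Now (P2) gives the first claim. The second follows from Lemma~\ref{lem:below}.
\end{proof}

An \emph{upper barrier} on $[0,Q]$ is a smooth positive supersolution $\Hb$ on $[0,Q]\times\Ib$ such that $\Hb(0,\cdot)\ge g$ and
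\begin{equation}\label{eq:symbol}
|\partial_q^j\partial_b^k\Hb|\le C(1+b)^{2-k}\qquad\text{for }j+k\le3.
\end{equation}
Lemma~\ref{lem:comp} shows that $H\le\Hb$. If $\kappa>\beta_+^2/(4\pi)$ and $A$ is large, then
\begin{equation}\label{eq:parab}
(A+\kappa b^2)/(1-\kappa q)
\end{equation}
is an upper barrier on $[0,Q]$ for every $Q<1/\kappa$. Hence $Q_*\ge4\pi/\beta_+^2$.

\begin{prop}\label{prop:above}
If there is an upper barrier $\Hb$ on $[0,Q]$, then $H$ is a locally uniform limit of upper barriers on $[0,Q]\times\Ib$.
\end{prop}
\begin{proof}
\emph{Step 1: approximate solutions.} We work on $\Ib$ if $\ell<\infty$, and on $[0,n]$ otherwise. Choose smooth initial data that lie above $g$ and at most at $\Hb(0,\cdot)+1$, converge to $g$ uniformly on bounded sets, and are constant near each finite endpoint of $I$. Use these constants as lateral data. If $\ell=\infty$, prescribe the values $\Hb+1$ on the side $b=n$, including the corner.

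Let $f_n$ be the solution from (P1). By Lemma~\ref{lem:comp}, $f_n\le\Hb+C$, and each lower barrier is at most $f_n$ for large $n$. So a subsequence converges to a regular solution $f\ge H$.

\emph{Step 2: $f=H$.} Put $v=\log(f/H)\ge0$ and $w=f-H$. Then $\partial_qv=\frac12w''$, $v(0,\cdot)=0$, and $0\le w\le C(1+b)^2v$. If $\phi\ge0$ vanishes at the endpoints of $[\alpha,\alpha']\subset I$, then
\[
2\frac{\dif}{\dif q}\int_\alpha^{\alpha'}v\phi=\int_\alpha^{\alpha'}w\phi''+w(q,\alpha)\phi'(\alpha)-w(q,\alpha')\phi'(\alpha').
\]
For $\ell<\infty$, take $\phi=(b-\alpha)(\alpha'-b)$. The right side is at most $C(w(q,\alpha)+w(q,\alpha'))$, which tends to zero uniformly as $\alpha\to0$ and $\alpha'\to\ell$.

For $\ell=\infty$, take $\phi=(b-\alpha)(1-b/\alpha')(1+b)^{-6}$. Then $\phi''\le42(1+b)^{-2}\phi+C(1+b)^{-6}/\alpha'$. Since $w\le C(1+b)^2$, the right side is at most $C\int v\phi+w(q,\alpha)+C/\alpha'$. Apply Gr\"onwall's inequality and let $\alpha\to0$ and $\alpha'\to\infty$. In both cases $v=0$.

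\emph{Step 3: gluing.} If $\ell<\infty$, the $f_n$ are already upper barriers. Otherwise use
\[
\eta\e^{\lambda q}-\max\nolimits_\tau(-f_n,-\Hb)\quad\text{for }b\le n,\qquad\eta\e^{\lambda q}+\Hb\quad\text{for }b>n.
\]
The argument $f_n$ is inactive near $b=n$. Choose $\lambda\ge2$ to bound $\Hb''$, and to bound $f_n''$ where it is active. The computation in Lemma~\ref{lem:below}(b), with signs reversed, shows that this is an upper barrier when $\tau$ is small compared with $\eta$. It lies between $H$ and $f_n+\eta\e^{\lambda Q}$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The blow-up time}

If $h$ is a lower barrier, then so is $\theta h(\theta q,b)$ for $0<\theta\le1$. As in \cite{BC81}, this scaling implies that
\begin{equation}\label{eq:mono}
q\mapsto qH(q,b)\text{ is nondecreasing.}
\end{equation}
The next proof uses Kaplan's test function method \cite{Kap63}.

\begin{lem}\label{lem:growth}
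Suppose that $\beta_->0$ and $H(q_1,b_0)<\infty$ for some $b_0\in I$. Then for each $Q<q_1$ we have $H\le C(1+b)^2$ on $[0,Q]\times I$. Consequently $H(q,\cdot)=\infty$ on $I$ for all $q>Q_*$.
\end{lem}
\begin{proof}
By \eqref{eq:parab}, $H\le C(1+b)^2$ for small $q$. Together with \eqref{eq:mono}, this bounds $H(\cdot,b_0)$ on $[0,q_1]$. By the maximum principle, $H_n\le C$ for $q\le q_1$ and $b\le b_0$.

Let $R\ge2b_0$. Let $\phi=(1-b/R)^2$ on $[b_0,R]$, extended affinely to $[b_0/2,b_0]$ with $\phi(b_0/2)=0$. For large $n$, set
\[
\Psi(q)=\frac1R\int_{b_0/2}^R\phi\log\frac{H_n}{R^2}\,\dif b,\qquad m(q)=\frac1{R^3}\int_{b_0/2}^RH_n\,\dif b.
\]
The constants below do not depend on $R$ or $n$. Two integrations by parts give $\dif\Psi/\dif q\ge m-C$ on $[0,q_1]$. Jensen's inequality gives $\Psi\le\log(1+m)$, so $\dif\Psi/\dif q\ge\e^\Psi-C$.

Fix $q_2\in(Q,q_1)$. Since $\Psi$ stays finite until time $q_1$, the last inequality forces $\Psi(q_2)\le C$. Also $\Psi(0)\ge-C$, because $H_n(0,b)\ge cb^2$ on $[b_0/2,R]$ for large $n$. Hence $\int_0^{q_2}m\,\dif q\le C$.

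By Fatou's lemma, there is $b_R\in[R/2,R]$ with $\int_0^{q_2}H(q,b_R)\,\dif q\le CR^2$. By \eqref{eq:mono} and the bound for small $q$, we get $H(\cdot,b_R)\le CR^2$ on $[0,Q]$. The maximum principle for $H_n$ extends this to all $b\le b_R$.
\end{proof}

\begin{lem}\label{lem:exists}
If $Q$ is subcritical, then there is an upper barrier on $[0,Q]$.
\end{lem}
\begin{proof}
Under (S1), use \eqref{eq:parab}. Under (S2), choose $\eta>0$ with $Q'=(1+\eta)Q<Q_*$. The function $y\mapsto\log g(\e^y)-2y$ is bounded and Lipschitz for $y\ge-1$. Mollifying it, we obtain $g_0$ on $[1,\infty)$ with
\[
g/(1+\eta/2)\le g_0\le g,\qquad|\partial_b^kg_0|\le C_kb^{2-k}.
\]
Extend $g_0$ continuously to $[0,1]$ as a constant multiple of $g$. Let $H^0\le H$ be defined like $H$, with $g_0$ in place of $g$. By Lemmas~\ref{lem:growth} and~\ref{lem:compact}, it is a regular solution on $[0,Q']$. Comparison with concave parabolas on $[b/2,2b]$ shows that $H^0\ge cb^2$ for $b\ge2$.

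The functions $R^{-2}H^0(q,Rb)$ are solutions as well. Applying (P2) to them on $b\in[\frac12,2]$ gives \eqref{eq:symbol} for $H^0$ on $b\ge4$. Set
\[
\Hb(q,b)=(1+\eta)H^0((1+\eta)q,b+4)+A\e^{\lambda q}.
\]
This is a supersolution for large $\lambda$. Since $g(b+4)/g(b)\to1$ as $b\to\infty$, it is initially at least $g$ for large $A$.
\end{proof}

\subsection{The FBSDE}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Suppose first only that $H$ is a regular solution on $[0,Q]$. The coefficient of \eqref{eq:sde} has linear growth and is locally Lipschitz in $b$ on $[0,Q)\times I$. An $\Ib$-valued martingale is absorbed at the finite endpoints of $I$, and the coefficient vanishes there. So \eqref{eq:sde} has an $\Ib$-valued solution $\Xi$, unique in law, whose supremum has all moments.

By It\^o's formula, localization, and dominated convergence, $H(Q-q,\Xi(q))$ is a martingale with terminal value $g(\Xi(Q))$. This proves \eqref{eq:fbsde} and \eqref{eq:ident}.

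If $\beta_->0$, then Lemmas~\ref{lem:growth} and~\ref{lem:compact} make this applicable to every $Q<Q_*$. For $0<\kappa<\beta_-^2/(4\pi)$, \eqref{eq:ident} gives $H(Q,a)\ge\kappa(a^2+QH(Q,a))-C$. Taking $a$ large shows that $\kappa Q<1$. Thus $Q_*\le4\pi/\beta_-^2$.

Now let $Q$ be subcritical. By Lemmas~\ref{lem:exists} and~\ref{lem:compact}, $H$ is regular, so only uniqueness remains. Let $\Xi$ solve \eqref{eq:fbsde}, and let $Y(q)=\E[g(\Xi(Q))\mid\mathcal G_q]$. For an upper barrier $\Hb$, It\^o's formula shows that
\[
\exp\Big\{\tfrac12\int_0^q\Hb''(Q-r,\Xi(r))\,\dif r\Big\}\big(Y(q)-\Hb(Q-q,\Xi(q))\big)
\]
is a local submartingale. It is of class (D) by \eqref{eq:symbol}, and its terminal value is nonpositive. Hence $Y(q)\le\Hb(Q-q,\Xi(q))$. Lower barriers give the reverse inequality in the same way. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:above}, $Y(q)=H(Q-q,\Xi(q))$, which is \eqref{eq:sde}.
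\end{proof}

\section{The martingale and its local averages}

Write $u=u_\eps$, $L=\log\eps^{-1}$, and $s_0=\eps^2\sqrt L$. For $t<0$, set $u=a$ and $\FF_t=\FF_0$. All points $z=(t,x)$ below have $t\le t_\eps$, and all fields are taken jointly measurable. Let
\[
\tn{f}_p=\sup_z\|f(z)\|_{L^p(\PP)},\qquad M_p=\tn{1+u}_p,
\]
so that $M_1=1+a$. Define
\[
X_s(z)=(G_s*u(t-s,\cdot))(x),\qquad(K_sf)(z)=(G_{s/2}*f(t-s,\cdot))(x),\qquad A_r=\frac1r\int_0^rK_s\,\dif s.
\]
Note that $K_sK_{s'}=K_{s+s'}$. By \eqref{eq:mild}, $X_s(z)$ is a continuous $\Ib$-valued martingale as $s$ decreases, running from $a$ to $u(z)$. Let $V(z;s,s')$ be its quadratic variation between the scales $s<s'$.

We use the identity $G_r(y)G_r(y')=G_{r/2}(\frac{y+y'}2)G_{2r}(y-y')$ to write
\begin{equation}\label{eq:V}
V(z;s,s')=\int_s^{s'}Y_r(z)\,\frac{\dif r}{rL},\qquad Y_r=K_r\Gamma_r,
\end{equation}
where $\Gamma_r=0$ for $t<0$, and otherwise
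\[
\Gamma_r(t,x)=\frac1{4\pi}\int G_{\eps^2}(w)\e^{-|w|^2/(4r)}\sigma(u(t,x+\tfrac w2))\,\sigma(u(t,x-\tfrac w2))\,\dif w.
\]
As $r\to\infty$, $\Gamma_r$ increases to a field $\Gamma$. This monotonicity gives
\begin{equation}\label{eq:super}
K_sY_r\le Y_{s+r}.
\end{equation}

\begin{lem}\label{lem:basic}
For $p\ge1$, we have $M_p<\infty$ for each $\eps$, and
\begin{align}
\|X_{r-s}(t-s,x')-X_r(t,x)\|_p&\le C\big(s/r+|x-x'|/\sqrt r\big)M_p\qquad(0\le s\le r/2),\label{eq:shift}\\
\|u(t,x')-X_{s_0}(t,x)\|_p&\le CL^{-1/4}(1+|x-x'|/\eps)M_p.\label{eq:micro}
\end{align}
For $p\ge2$, we have $\tn{\Gamma}_{p/2}\le CM_p^2$, $\tn{\Gamma-\Gamma_r}_{p/2}\le CM_p^2\eps^2/r$, and
\begin{equation}\label{eq:incr}
\tn{V(\cdot\,;s,s')}_{p/2}+\tn{\sup\nolimits_{r,r'\in[s,s']}|X_r-X_{r'}|}_p^2\le CM_p^2L^{-1}\log(s'/s).
\end{equation}
\end{lem}
\begin{proof}
Both terms in \eqref{eq:shift} are Gaussian averages of $u(t-r,\cdot)$, so it suffices to bound the $L^1$ distance between the kernels.

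Since $G_{\eps^2}\le\eps^{-2}$ and $0\le\sigma(u)\le C(1+u)$, the quadratic variation of $X_s$ grows at rate at most $C(1+X_s)^2/(\eps^2L)$. The Burkholder--Davis--Gundy (BDG) and Gr\"onwall inequalities give $M_p<\infty$. Applied conditionally, with Jensen's inequality if $p<2$, they also give
\[
\E\big[|u(z)-X_{s_0}(z)|^p\mid\FF_{t-s_0}\big]\le CL^{-p/4}(1+X_{s_0}(z))^p.
\]
This and \eqref{eq:shift} prove \eqref{eq:micro}. The bounds on $\Gamma$ follow from H\"older's inequality and $1-\e^{-y}\le y$. Then \eqref{eq:V} and BDG give \eqref{eq:incr}.
\end{proof}

\begin{lem}\label{lem:lln}
Suppose that each $f(t,x)$ is $\FF_t$-measurable with $\E[f(t,x)\mid\FF_{t-s}]=0$. Then for $p\ge2$ and $r\ge s$, we have $\tn{A_rf}_p\le C(s/r)^{1/2}\tn{f}_p$.
\end{lem}
\begin{proof}
Write $A_rf=r^{-1}\int_0^s\sum_{j\ge0:\,v+js\le r}K_{v+js}f\,\dif v$. For fixed $v$, the summands are martingale differences in decreasing order of $j$, and there are at most $2r/s$ of them. Apply Burkholder's inequality.
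\end{proof}

We now divide the scales into blocks. Fix a small $\delta>0$, and set
\begin{gather*}
s_k=s_0\eps^{-k\delta},\qquad r_k=Ls_k,\qquad X^k=X_{s_k},\qquad V^k=V(\cdot\,;s_k,s_{k+1}),\\
\omega^k=\sup_{s,s'\in[s_k,s_{k+1}]}|X_s-X_{s'}|,\qquad\mu_k(\dif s)=\mathbf 1_{[s_k,s_{k+1}]}(s)\frac{\dif s}{\delta Ls},\qquad N_k=\int K_s\,\mu_k(\dif s).
\end{gather*}
Each $\mu_k$ is a probability measure, and $V^k=\delta\int Y_s\,\mu_k(\dif s)$. From now on, $C$ does not depend on $\eps$, $\delta$, $k$, or $z$, and $o(1)$ refers to $\eps\downarrow0$ with $\delta$ fixed.

For two mixtures of the operators $K_s$, write $A\approx A'$ if the mixing measures differ by $o(1)$ in total variation. Then $\tn{(A-A')f}_p\le o(1)\tn{f}_p$. Translating $\mu_k$ by at most $r_k$ changes it by $O(\log L/(\delta L))$. Translating the uniform measure on $[0,r_{k+1}]$ by at most $s_{k+1}$ changes it by $O(1/L)$. Thus
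\begin{equation}\label{eq:tv}
N_kA_{r_k}\approx N_k,\qquad A_{r_{k+1}}N_k\approx A_{r_{k+1}}.
\end{equation}

\begin{lem}\label{lem:freeze}
If $|F(b)|\le C(1+b)^2$, $|F'(b)|\le C(1+b)$, and $p\ge2$, then
\begin{equation}\label{eq:freeze1}
\tn{N_kF(X^k)-F(X^{k+1})}_{p/2}\le(C\delta^{1/2}+o(1))M_p^2.
\end{equation}
If $F$ is bounded and Lipschitz, then there is a field $E$ with $\tn{E}_1=o(1)$ such that
\begin{equation}\label{eq:freeze2}
|N_kF(X^k)-F(X^{k+1})|\le CN_k(\omega^k\wedge1)+E.
\end{equation}
\end{lem}
\begin{proof}
The range $s>s_{k+1}/2$ has $\mu_k$-mass $o(1)$. For smaller $s$ and $z'=(t-s,x')$,
\[
|X^k(z')-X^{k+1}(z)|\le\omega^k(z')+|X_{s_{k+1}-s}(z')-X_{s_{k+1}}(z)|.
\]
By \eqref{eq:shift}, the $L^p$ norm of the last term has average $o(1)M_p$ against $\mu_k(\dif s)G_{s/2}(x-x')\,\dif x'$. With $p=1$ this gives \eqref{eq:freeze2}. For \eqref{eq:freeze1}, use H\"older's inequality and the bound $\tn{\omega^k}_p\le C\delta^{1/2}M_p$ from \eqref{eq:incr}.
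\end{proof}

Finally, for smooth $F$ and $c=F''/2$, It\^o's formula across block $k$ reads
\begin{equation}\label{eq:ito}
F(X^k)=F(X^{k+1})+Z+\int c(X)\,\dif V,\qquad Z=\int F'(X)\,\dif X.
\end{equation}
For the functions $F$ used below, $Z$ satisfies the hypothesis of Lemma~\ref{lem:lln} with $s=s_{k+1}$.

\section{Upper barriers and moment bounds}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $\Hb$ be an upper barrier on $[0,Q']$, let $p\ge4$, and let $\delta=Q'/n$ be sufficiently small. Then for $0\le k<n$,
\[
\tn{\big(V^k/\delta-\Hb(k\delta,X^{k+1})\big)_+}_{p/2}\le(C\delta^{1/2}+o(1))M_p^2.
\]
\end{prop}
\begin{proof}
Write $F_k=\Hb(k\delta,\cdot)$ and $M=M_p$. Norms without a subscript are $\tn{\cdot}_{p/2}$, and $o(M^2)$ denotes a field of norm $o(1)M^2$. We prove by induction that
\begin{equation}\label{eq:U}
\tn{\big(A_{r_k}\Gamma-A_{r_k}F_k(X^k)\big)_+}\le(e_k+o(1))M^2,
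\end{equation}
where $e_0=0$ and $e_{k+1}=(1+C\delta)e_k+C\delta^{3/2}$. This recursion gives $e_k\le C\delta^{1/2}$ for $k\le n$.

For $k=0$, the arithmetic-geometric mean inequality and \eqref{eq:micro} give
\[
\Gamma\le G_{\eps^2/4}*g(u)\le G_{\eps^2/4}*F_0(u)=F_0(X^0)+o(M^2).
\]

Assume \eqref{eq:U} for $k$. Write $F=F_k$, $c=F''/2$, $A=A_{r_{k+1}}$, and
\[
m=N_kF(X^k),\qquad R=(V^k/\delta-m)_+,\qquad D=(V^k/\delta-m)_-.
\]
By Lemma~\ref{lem:basic}, $V^k/\delta=N_k\Gamma+o(M^2)$. Applying $N_k$ to \eqref{eq:U} and using \eqref{eq:tv}, we find
\begin{equation}\label{eq:R}
\tn{R}\le(e_k+o(1))M^2.
\end{equation}
Applying $A$ to $V^k/\delta=m+R-D$ and using \eqref{eq:tv} again, we find
\begin{equation}\label{eq:balance}
A\Gamma=AF(X^k)+AR-AD+o(M^2).
\end{equation}

We expand $F(X^k)$ by \eqref{eq:ito}. BDG gives $\tn{Z}\le CM^2$, so $AZ=o(M^2)$ by Lemma~\ref{lem:lln}. By \eqref{eq:symbol}, $c$ is bounded, and throughout the block
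\[
|c(X_s)-c(X^{k+1})|\le\theta\coloneqq C\min\{1,\omega^k/(1+X^{k+1})\}.
\]
Therefore
\begin{align*}
\frac1\delta\int c(X)\,\dif V&\le(c(X^{k+1})+\theta)(m+R-D)\\
&\le(cF)(X^{k+1})+C|m-F(X^{k+1})|+C\omega^k(1+X^{k+1})+C(R+D).
\end{align*}
By \eqref{eq:freeze1} and \eqref{eq:incr}, the two middle terms have norm at most $(C\delta^{1/2}+o(1))M^2$. Since $\Hb$ is a supersolution, $F+\delta cF\le F_{k+1}+C\delta^2(1+b)^2$. Substituting in \eqref{eq:balance} gives
\[
A\Gamma\le AF_{k+1}(X^{k+1})+(1+C\delta)AR-(1-C\delta)AD+E,\qquad\tn{E}\le(C\delta^{3/2}+o(1))M^2.
\]
For small $\delta$ we may drop the term containing $D$. Then \eqref{eq:R} gives \eqref{eq:U} for $k+1$. The proposition follows from \eqref{eq:R} and \eqref{eq:freeze1}.
\end{proof}

\begin{prop}\label{prop:moments}
If $Q$ is subcritical, then $\limsup_{\eps\downarrow0}M_p<\infty$ for every $p<\infty$.
\end{prop}
\begin{proof}
We may assume that $p\ge4$. Some $Q'>Q$ is also subcritical, so there is an upper barrier on $[0,Q']$. Let $\delta=Q'/n$. For small $\eps$ we have $s_n\ge t_\eps$, so $X^n=a$. Put $b_k=\tn{1+X^k}_p^2$. By BDG and Proposition~\ref{prop:upper},
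\[
b_k\le C+C\sum_{j=k}^{n-1}\tn{V^j}_{p/2}\le C+C\delta\sum_{j=k+1}^nb_j+(C\delta^{1/2}+o(1))M_p^2.
\]
The discrete Gr\"onwall inequality and \eqref{eq:micro} give $M_p^2\le C+(C\delta^{1/2}+o(1))M_p^2$. Since $M_p$ is finite, the claim follows by fixing $\delta$ small enough.
\end{proof}

\section{Lower barriers}\label{sec:lower}

Here $Q>0$ is arbitrary, and no uniform moment bound beyond $M_1=1+a$ is used. Let $V_{\rm tot}(z)$ be the total quadratic variation of $X(z)$. As $X(z)$ is a nonnegative continuous martingale started at $a$, $V_{\rm tot}$ is stochastically dominated by the time Brownian motion takes to go from $a$ to $0$. Hence
\begin{equation}\label{eq:tail}
\PP(V_{\rm tot}(z)\ge v)\le a/\sqrt v.
\end{equation}
Put $\hat\omega^k=\omega^k\wedge1$. Stopping the martingale when its quadratic variation within the block reaches $1$, and using Doob's inequality, we get
\begin{equation}\label{eq:osc}
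\E[(\hat\omega^k)^2\mid\FF_{t-s_{k+1}}]\le C\,\E[V^k\wedge1\mid\FF_{t-s_{k+1}}].
\end{equation}

\begin{prop}\label{prop:lower}
Let $h$ be a lower barrier on $[0,Q']$ with $0<Q'<Q$, and let $\delta=Q'/n$ be sufficiently small. Then, at the point $z_\eps=(t_\eps,x_\eps)$,
\[
\limsup_{\eps\downarrow0}\sum_{k=0}^{n-1}\E\big(\delta h(k\delta,X^{k+1})-V^k\big)_+\le C\delta^{1/4}.
\]
\end{prop}
\begin{proof}
Write $f\succeq f'$ on a set of points $z$ if $\E(f'(z)-f(z))_+\to0$ uniformly on that set. Let $F_k=h(k\delta,\cdot)$ and $y_k=r_k^{-1}\int_0^{r_k}Y_s\,\dif s$. We prove by induction that
\begin{equation}\label{eq:Lk}
y_k\succeq A_{r_k}F_k(X^k)-e_k\qquad\text{on }\{t\ge2r_k\},
\end{equation}
where again $e_0=0$ and $e_{k+1}=(1+C\delta)e_k+C\delta^{3/2}$.

\emph{Step 1: the base case.} We have $\sigma\ge\sqrt{4\pi F_0}$, and $\sqrt{F_0}$ is bounded and H\"older continuous. So \eqref{eq:micro} with $p=1$ gives $\Gamma_{s_0}\succeq F_0(X^0)$ on $\{t\ge0\}$. Since $y_0\ge r_0^{-1}\int_{s_0}^{r_0}K_s\Gamma_{s_0}\,\dif s$, we obtain \eqref{eq:Lk} for $k=0$.

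\emph{Step 2: the quadratic variation in one block.} Assume \eqref{eq:Lk} for $k$. Put $F=F_k$, $c=F''/2$, and $m=N_kF(X^k)$. For $s\ge Lr_k$, \eqref{eq:super} gives
\[
K_sy_k\le\frac1{r_k}\int_s^{s+r_k}Y_v\,\dif v\le(1+L^{-1})\frac s{r_k}\int_s^{s+r_k}Y_v\,\frac{\dif v}v.
\]
Integrating in $s$, we get
\[
(1+L^{-1})V^k/\delta\ge\int_{Lr_k}^{s_{k+1}-r_k}K_sy_k\,\mu_k(\dif s).
\]
The omitted range of $s$ has $\mu_k$-mass $o(1)$, and $F$ is bounded. So \eqref{eq:Lk} and \eqref{eq:tv} yield
\begin{equation}\label{eq:Vlow}
V^k/\delta\succeq m-e_k\qquad\text{on }\{t\ge2s_{k+1}\}.
\end{equation}
Write $V^k/\delta=m-e_k+D-R$, where $D$ and $R$ are the positive and negative parts of $V^k/\delta-m+e_k$. Then $R\to0$ in $L^1$ uniformly on this set, and $V^k\le\delta(C+D)$.

\emph{Step 3: the inductive step.} Let $A=A_{r_{k+1}-s_{k+1}}\approx A_{r_{k+1}}$. In this step we work on $\{t\ge2r_{k+1}\}$, so $A$ samples only points where \eqref{eq:Vlow} holds. By \eqref{eq:super} and \eqref{eq:tv},
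\begin{equation}\label{eq:balance2}
y_{k+1}\ge(1-L^{-1})AV^k/\delta,\qquad AV^k/\delta\succeq AF(X^k)-e_k+AD.
\end{equation}

We expand $F(X^k)$ by \eqref{eq:ito}. Let $\Psi''=2(F')^2$ and $\Psi(0)=\Psi'(0)=0$. Since $F$ has compact support, $0\le\Psi(b)\le Cb$. Hence $\E Z^2=\E\Psi(X^k)-\E\Psi(X^{k+1})\le Ca$. By Lemma~\ref{lem:lln}, $AZ\to0$ in $L^2$.

The function $c$ is bounded and Lipschitz, so
\begin{align*}
\frac1\delta\int c(X)\,\dif V&\ge(c(X^{k+1})-C\hat\omega^k)(m-e_k+D-R)\\
&\ge(cF)(X^{k+1})-C|m-F(X^{k+1})|-C\hat\omega^k-C(e_k+D+R).
\end{align*}
Apply $A$, and use \eqref{eq:freeze2}, \eqref{eq:tv}, and the subsolution inequality $F+\delta cF\ge F_{k+1}-C\delta^2$. The result is
\begin{equation}\label{eq:step}
AF(X^k)\succeq AF_{k+1}(X^{k+1})-C\delta^2-C\delta\big(A\hat\omega^k+e_k+AD\big).
\end{equation}

To bound $A\hat\omega^k$, apply Lemma~\ref{lem:lln} to $(\hat\omega^k)^2$ and to $V^k\wedge1$, each centered by its conditional expectation given $\FF_{t-s_{k+1}}$. With \eqref{eq:osc}, this gives
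\[
C\delta(1+AD)\ge CA(V^k\wedge1)\succeq A[(\hat\omega^k)^2].
\]
Since $\hat\omega^k\le\delta^{1/2}+\delta^{-1/2}(\hat\omega^k)^2$, it follows that $C\delta^{1/2}(1+AD)\succeq A\hat\omega^k$. Combining this with \eqref{eq:balance2} and \eqref{eq:step}, we obtain
\[
AV^k/\delta\succeq AF_{k+1}(X^{k+1})-(1+C\delta)e_k-C\delta^{3/2}+(1-C\delta)AD.
\]
We drop the last term. The rest of the right side is bounded, so the first inequality in \eqref{eq:balance2} gives \eqref{eq:Lk} for $k+1$.

\emph{Step 4: the point $z_\eps$.} Since $Q'<Q$, \eqref{eq:Vlow} holds at $z_\eps$ for all $k<n$ when $\eps$ is small. With \eqref{eq:freeze2}, it gives
\[
\E\big(F_k(X^{k+1})-V^k/\delta\big)_+\le C\delta^{1/2}+C\,\E N_k\hat\omega^k+o(1).
\]
The convolution $\mu_k*\mu_k$ is supported in $[s_k,s_{k+2}]$ and has density at most $2/(\delta Ls)$. So \eqref{eq:super} gives $N_kV^k\le2(V^k+V^{k+1})$. By \eqref{eq:osc} and Jensen's inequality,
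\[
(\E N_k\hat\omega^k)^2\le C\,\E N_k(V^k\wedge1)\le C\,\E[(V^k+V^{k+1})\wedge1].
\]
Finally, Cauchy--Schwarz and \eqref{eq:tail} give
\[
\delta\sum_{k<n}\E N_k\hat\omega^k\le C\big(\delta\,\E[V_{\rm tot}\wedge n]\big)^{1/2}\le C(\delta\sqrt n)^{1/2}\le C\delta^{1/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part 1]
By Proposition~\ref{prop:moments}, all $M_p$ are bounded, so it suffices to prove convergence in law. For $q\in[0,Q]$, let
\[
\Xi_\eps(q)=X_{s_0\eps^{q-Q}}(z_\eps),
\]
and let $V_\eps$ be the quadratic variation of this martingale. By \eqref{eq:incr} and $X_{t_\eps}(z_\eps)=a$, we have $\Xi_\eps(0)\to a$ in $L^2$. By \eqref{eq:micro}, $\Xi_\eps(Q)-u(z_\eps)\to0$ in $L^2$. This settles the case $Q=0$, so assume $Q>0$.

By \eqref{eq:incr} and Kolmogorov's criterion, $(\Xi_\eps,V_\eps)$ is tight in $C([0,Q];\R^2)$. Let $(\Xi,V)$ be a subsequential limit. The moment bounds show that $\Xi$ is an $\Ib$-valued martingale started at $a$, with $\langle\Xi\rangle=V$.

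Let $h$ and $\Hb$ be lower and upper barriers on $[0,Q]$. Apply Proposition~\ref{prop:upper} with $Q'=Q$, and Proposition~\ref{prop:lower} with $Q'=Q-q_1$. Let $\eps\downarrow0$ along the subsequence, and then $\delta\downarrow0$. The Riemann sums converge, and for $0<q_1<q_2\le Q$ we get, almost surely,
\[
\int_{q_1}^{q_2}h(Q-q,\Xi(q))\,\dif q\le V(q_2)-V(q_1)\le\int_{q_1}^{q_2}\Hb(Q-q,\Xi(q))\,\dif q.
\]
By Lemma~\ref{lem:compact} and Proposition~\ref{prop:above}, both barriers can be made to converge to $H$ locally uniformly. Hence $\dif V=H(Q-q,\Xi(q))\,\dif q$. So $\Xi$ is a weak solution of \eqref{eq:sde}, and it has the law of $\Xi_{a,Q}$.
\end{proof}

Part 2 follows from Lemma~\ref{lem:growth} and the next proposition, which also covers the first case in Section~\ref{sec:crit}.

\begin{prop}\label{prop:ext}
Let $\ell=\infty$. Suppose that $\int_0^Q\inf_KH(q,\cdot)\,\dif q=\infty$ for every compact $K\subset I$. Then $u_\eps(t_\eps,x_\eps)\to0$ in probability.
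\end{prop}
\begin{proof}
Fix a small $\eta>0$, let $K=[\eta,1/\eta]$, and let $v>0$. By Lemma~\ref{lem:below} and Fatou's lemma, there are $Q'<Q$ and a lower barrier $h$ on $[0,Q']$ with $\int_0^{Q'}\inf_Kh(q,\cdot)\,\dif q\ge v+2$.

Let $\mathcal E$ be the event that $X_s(z_\eps)\in K$ for all $s$. For small $\delta=Q'/n$, on $\mathcal E$ we have $\sum_{k<n}\delta h(k\delta,X^{k+1})\ge v+1$. By Proposition~\ref{prop:lower}, Markov's inequality, and \eqref{eq:tail},
\[
\limsup_{\eps\downarrow0}\PP(\mathcal E)\le a/\sqrt v+C\delta^{1/4}.
\]
Letting $\delta\downarrow0$ and then $v\to\infty$ shows that $\PP(\mathcal E)\to0$.

Outside $\mathcal E$, the martingale reaches either $1/\eta$ or $\eta$. It reaches $1/\eta$ with probability at most $a\eta$. By optional stopping, the probability that it reaches $\eta$ and then ends above $\sqrt\eta$ is at most $\sqrt\eta$. Thus
\[
\limsup_{\eps\downarrow0}\PP(u(z_\eps)>\sqrt\eta)\le a\eta+\sqrt\eta,
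\]
and $\eta$ is arbitrary.
\end{proof}

\end{document}
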